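\documentclass[a4paper,11pt,openany,oneside]{book}
\usepackage[T1]{fontenc}
\usepackage[utf8]{inputenc}
\usepackage[margin=3cm]{geometry}
\usepackage{amsmath,amssymb,amsthm,enumitem}
\usepackage{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{introthm}{Theorem}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb R}
\newcommand{\VB}{\mathsf{VB}}
\newcommand{\cD}{\mathcal D}
\newcommand{\cE}{\mathcal E}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cT}{\mathcal T}
\newcommand{\cV}{\mathcal V}
\newcommand{\cW}{\mathcal W}
\newcommand{\cX}{\mathcal X}
\newcommand{\vx}{\mathsf v}
\newcommand{\pt}{\mathsf p}
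\DeclareMathOperator{\rk}{rk}

\begin{document}

\begin{center}
{\LARGE Duals of higher vector bundles in every degree\\[2mm] and cotangents of Lie $n$-groupoids}\\[5mm]
Claude. Autonomous unpublished manuscript\\[10mm]
{\bfseries\Large Abstract}
\end{center}

\noindent
We prove that for every $n$ the $n$-dual of a $\VB$ $n$-groupoid exists and is a $\VB$ $n$-groupoid. This was known for $n=1$ by work of Pradines and for $n=2$ by work of Ronchi. For an arbitrary higher vector bundle over a Lie $\infty$-groupoid we find necessary and sufficient conditions, on one differential of the normalized complex, for the existence of an $n$-dual compatible with pullbacks. We also show that without such compatibility the normalized complex does not decide existence.

As an application, every Lie $n$-groupoid has a canonical $n$-shifted symplectic cotangent $\VB$ $n$-groupoid. It is Morita invariant, and every linear $n$-shifted symplectic higher vector bundle over the same base is equivalent to it. In particular, the bar construction of the $n$-cotangent is equivalent to the $(n+1)$-cotangent through a map that involves no choices.

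\medskip\noindent
\textbf{Keywords}: Duality, higher vector bundles, Lie $n$-groupoids, shifted symplectic structures, Morita equivalence

\chapter*{Preface}

The dual of a vector bundle $E\to M$ is characterized by the fact that bundle maps $F\to E^*$ are the same as pairings $F\otimes E\to\R$. For $E=TM$, the universal pairing gives the tautological form of $T^*M$, and with it the canonical symplectic structure. Pradines \cite{Pra88} extended this duality to $\VB$-groupoids, where the dual of a tangent groupoid is the symplectic groupoid of Coste, Dazord and Weinstein \cite{CDW87}. Cueca and Zhu \cite[\S1.4]{CZ23} asked for the corresponding object over a Lie $n$-groupoid: a canonical $\VB$ $n$-groupoid with a shifted symplectic form, analogous to the shifted cotangent stacks of \cite{PTVV13,Cal19}. It cannot simply be imported from representations up to homotopy, since the usual formula for their duals uses the inversion of a Lie groupoid \cite{AC13,HOS24}.

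Ronchi \cite{Ron25}, building on joint work with Zhu \cite{RoZ24}, gave the problem a precise form. For a higher vector bundle $\cV\to\cG$ in the sense of del Hoyo and Trentinaglia \cite{HT24}, he defined the \textit{$n$-dual} $\cV^{n*}$ as the higher vector bundle that classifies simplicial pairings $\cW\otimes\cV\to B^n\R$, and he wrote down linear equations for its fibers. His main result \cite[Theorem 3]{Ron25} solves these equations explicitly for $\VB$ $2$-groupoids. For $n\ge3$ it remained open whether the solutions form vector bundles and satisfy the Kan conditions. We settle this in Corollary \ref{cor:main}.

\begin{introthm}
For every $n\ge0$, the $n$-dual of a $\VB$ $n$-groupoid exists and is a $\VB$ $n$-groupoid.
\end{introthm}

We do not solve the equations. We regard them as the cocycle condition in a complex attached to each simplex of $\cG$, and prove that this complex is exact relative to any horn (Lemma \ref{lem:key}). Smoothness and the Kan conditions both follow from this fact.

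The method needs no bound on the order of $\cV$ or of $\cG$, and it leads to sharp existence criteria (Theorem \ref{thm:criteria} and Example \ref{ex:dynamics}). Let $\partial_{n+1}:N(\cV)_{n+1}\to N(\cV)_n$ be the differential of the normalized complex. Let $\cK$ be the sheaf of smooth sections of $N(\cV)_n^*$ that annihilate its image.

\begin{introthm}
Let $\cV$ be a higher vector bundle over a Lie $\infty$-groupoid, and let $n\ge0$.
\begin{enumerate}[label=(\alph*)]
\item $\cV$ has an $n$-dual that is stable under all pullbacks if and only if $\partial_{n+1}$ has locally constant rank.
\item $\cV$ has an $n$-dual that is stable under pullbacks by maps submersive on objects if and only if $\cK$ is locally free of finite rank.
\item With no stability requirement, the existence of an $n$-dual is not determined by the complex of vector bundles $N(\cV)$.
\end{enumerate}
\end{introthm}

To use duals one has to recognize weak equivalences. The next result (Theorem \ref{thm:we}) is due to del Hoyo and Ortiz \cite[Theorem 3.5]{HO20} for $\VB$-groupoids. Ronchi \cite[Theorem 5]{Ron25} proved it for maps of $\VB$ $2$-groupoids over the identity, and expected it to hold in all orders.

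\begin{introthm}
A map of higher vector bundles is a weak equivalence if and only if its base map is a weak equivalence and it induces pointwise quasi-isomorphisms of normalized complexes.
\end{introthm}

We say that $\cV$ is a \textit{pointwise $n$-type} if $N(\cV)$ is exact in degrees above $n$ at every point. Such a bundle always has an $n$-dual, and Theorem \ref{thm:pairing} extends \cite[Theorem 4]{Ron25} to it.

\begin{introthm}
Let $\cV$ be a pointwise $n$-type. A pairing $\cW\otimes\cV\to B^n\R$ is homologically nondegenerate if and only if the induced map $\cW\to\cV^{n*}$ is a weak equivalence. In particular, $\cV\to(\cV^{n*})^{n*}$ is a weak equivalence.
\end{introthm}

The last chapter concerns the \textit{$n$-cotangent} $T^{n*}\cG=(T\cG)^{n*}$. Theorems \ref{thm:cotangent} and \ref{thm:darboux} extend \cite[Theorem 6]{Ron25} to all $n$ and add a converse.

\begin{introthm}
If $T\cG$ is a pointwise $n$-type, for instance if $\cG$ is a Lie $n$-groupoid, then $T^{n*}\cG$ is canonically $n$-shifted symplectic. Conversely, suppose that a higher vector bundle $\cE\to\cG$ carries a linear $n$-shifted symplectic form. Then $T\cG$ is a pointwise $n$-type, and there is a canonical symplectic Morita equivalence $\cE\to T^{n*}\cG$.
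\end{introthm}

Finally, we compare different models in Theorems \ref{thm:morita} and \ref{thm:bar}.

\begin{introthm}
Let $T\cG$ be a pointwise $n$-type. Up to symplectic Morita equivalence, $T^{n*}\cG$ depends only on the Morita class of $\cG$. Moreover, there is a canonical weak equivalence $\overline{T^{n*}\cG}\to T^{(n+1)*}\cG$ from the bar construction, which preserves the symplectic forms exactly.
\end{introthm}

For $n=1$, an equivalence in the opposite direction was found in \cite[Theorem 7]{Ron25}. That map depends on an Ehresmann connection and preserves the forms up to a coboundary. A related statement for derived stacks is due to Calaque and Safronov \cite[Proposition 4.24]{CS24}. We work with manifolds throughout and do not make a formal comparison with derived stacks.

\subsection*{Notation and conventions}

Manifolds are finite-dimensional, Hausdorff and second countable. Vector bundles have finite rank, which may vary between components. If $x$ is an $m$-simplex and $\rho:[l]\to[m]$ is order-preserving, $x\rho$ is the resulting $l$-simplex. Simplices of $\Delta^m$ are written as nondecreasing words, and $E_m=01\dots m$. We write $\vx_j:\cG_m\to\cG_0$ for the $j$-th vertex. The total degeneracies form a simplicial map $1:\cG_0\to\cG$ from the constant simplicial manifold.

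\chapter{Background Notions}

This chapter fixes the definitions, which are those of \cite{Ron25}, and states the results that we quote. It ends with the characterization of weak equivalences. For simplicial homotopy theory and the Dold--Kan correspondence we refer to \cite{May67,GJ09}.

\section{Higher vector bundles}

A \textbf{Lie $\infty$-groupoid} is a simplicial manifold $\cG$ whose horn spaces are manifolds and whose horn projections $\cG_m\to\Lambda^m_j(\cG)$, $m\ge1$, are surjective submersions. It is a \textbf{Lie $n$-groupoid} if they are diffeomorphisms for $m>n$. The face maps of a Lie $\infty$-groupoid are surjective submersions, and hence so are the vertex maps $\vx_j$. All bases below are Lie $\infty$-groupoids.

Let $\cV\to\cG$ be a simplicial vector bundle. For $g\in\cG_m$ and a simplicial subset $S\subseteq\Delta^m$, let $\cV_g(S)$ be the vector space of lifts of $g|_S$ to $\cV$. Thus $\cV_g(\Delta^m)$ is the fiber $\cV|_g$. We use three known facts.

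\begin{enumerate}[label=(F\arabic*)]
\item The following are equivalent \cite[Proposition 5.4]{HT24}, \cite[\S1.4]{Ron25}: $\cV$ is a Lie $\infty$-groupoid; $\cV\to\cG$ is a smooth Kan fibration; all restrictions $\cV|_g\to\cV_g(\Lambda^m_j)$, $m\ge1$, are surjective.
\item The simplex $\Delta^m$ is obtained from the union of any nonempty proper set of its codimension one faces by filling horns \cite[Lemma 3.8]{BG17}, \cite[\S1.2.3]{Ron25}. The horn $\Lambda^m_j$ is obtained from the vertex $j$ by filling horns of dimension less than $m$: attach the faces containing $j$ in order of dimension.
\item A pointwise exact complex of vector bundles that vanishes in negative degrees is contractible, and its cycles form subbundles. A short exact sequence of complexes of vector bundles with contractible kernel splits.
\end{enumerate}

When the conditions in (F1) hold, $\cV$ is a \textbf{higher vector bundle}. It is \textbf{$n$-strict} if the restrictions are bijective for $m>n$. A \textbf{$\VB$ $n$-groupoid} is an $n$-strict higher vector bundle over a Lie $n$-groupoid; equivalently, both base and total space are Lie $n$-groupoids. By (F1), pullbacks of higher vector bundles are higher vector bundles.

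The \textbf{normalized complex} $N(\cV)$ is the complex of vector bundles over $\cG_0$ obtained by normalizing the simplicial vector spaces $1^*\cV|_p$. We identify it with the quotient by the degenerate simplices. The \textbf{tangent complex} is $\cT\cG=N(T\cG)$. We call $\cV$ a \textbf{pointwise $n$-type} if $H_i(N(\cV)|_p)=0$ for all $p$ and all $i>n$; we allow $H_n$ to vanish too. If $\cV$ is $n$-strict, then $N(\cV)_i=0$ for $i>n$.

\section{Pairings and duals}

An \textbf{$n$-shifted pairing} $\alpha:\cW\otimes\cV\to B^n\R$ of simplicial vector bundles over $\cG$ is a smooth fiberwise bilinear form on $\cW_n\otimes\cV_n$ that is normalized and multiplicative:
\[
\alpha(s_iw,s_iv)=0,\qquad (\delta\alpha)(w,v):=\sum_{i=0}^{n+1}(-1)^i\alpha(d_iw,d_iv)=0 .
\]
Its \textbf{IM-pairing} is $\lambda_\alpha=\alpha\circ EZ:N(\cW)_i\otimes N(\cV)_{n-i}\to\R$, where $EZ$ is the Eilenberg--Zilber shuffle map. Recall that $EZ$ is a natural chain map, symmetric up to the Koszul sign. The pairing is \textbf{homologically nondegenerate} if $\lambda_\alpha$ induces perfect pairings of $H_i(N(\cW)|_p)$ with $H_{n-i}(N(\cV)|_p)$ for all $p\in\cG_0$ and $i\in\mathbb Z$. This property is symmetric in the two factors.

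\begin{definition}
An \textbf{$n$-dual} of a higher vector bundle $\cV\to\cG$ is a higher vector bundle $\cV^{n*}\to\cG$ with an $n$-shifted pairing $\langle\cdot,\cdot\rangle:\cV^{n*}\otimes\cV\to B^n\R$ such that the following holds. For every higher vector bundle $\cW\to\cG$ and every $n$-shifted pairing $\alpha:\cW\otimes\cV\to B^n\R$, there is a unique simplicial bundle map $\alpha^r:\cW\to\cV^{n*}$ over the identity with $\alpha=\langle\alpha^r\cdot,\cdot\rangle$.

The $n$-dual is \textbf{stable} under a map of Lie $\infty$-groupoids $f:\cX\to\cG$ if $f^*\cV^{n*}$, with the pulled back pairing, is an $n$-dual of $f^*\cV$.
\end{definition}

An $n$-dual is unique up to a unique isomorphism. Over a point it always exists, as a mapping space. We quote the following result of Ronchi and Zhu.

\begin{proposition}[{\cite{RoZ24}, \cite[Theorem 9]{Ron25}}]\label{prop:point}
If $A$ is a simplicial vector space with $H_i(N(A))=0$ for $i>n$, then the pairing $A^{n*}\otimes A\to B^n\R$ is homologically nondegenerate.
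\end{proposition}

\section{Weak equivalences of higher vector bundles}

For a Lie $\infty$-groupoid $\cX$, let $\pt_d\cX$ be the Kan complex whose $m$-simplices are the germs at $0$ of smooth maps $\R^d\to\cX_m$. A map $f$ is a \textbf{weak equivalence} if $\pt_df$ is a weak homotopy equivalence for all $d\ge0$. This is the stalkwise notion of \cite{RZ20}. It is compared with the usual submersion conditions in \cite[\S1.2.4]{Ron25}.

\begin{theorem}\label{thm:we}
Let $F:\cV\to\cW$ be a map of higher vector bundles over $f:\cG\to\cH$. Then $F$ is a weak equivalence if and only if $f$ is a weak equivalence and $N(F):N(\cV)|_p\to N(\cW)|_{f(p)}$ is a quasi-isomorphism for all $p\in\cG_0$.
\end{theorem}

\begin{proof}
The zero sections make $f$ a retract of $F$. Hence we may assume that $f$ is a weak equivalence in both directions of the proof.

Surjective submersions are surjective on germs, so $\pt_d\cV\to\pt_d\cG$ is a Kan fibration by (F1). Its fiber over a germ $u:\R^d\to\cG_0$ is a simplicial vector space, whose normalized complex consists of the germs of sections of $u^*N(\cV)$. The same holds for $\cW$. A map of Kan fibrations over a weak equivalence is a weak equivalence exactly when it is one on all fibers. So $F$ is a weak equivalence if and only if, for every $u$, the pullback by $u$ of the cone of $N(\cV)\to f_0^*N(\cW)$ is exact on germs of sections.

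For $d=0$ this says that the cone is pointwise exact. Conversely, a pointwise exact cone is contractible by (F3), so all its pullbacks are exact on germs.
\end{proof}

A map $f:\cH\to\cG$ is a \textbf{hypercover} if, for all $m\ge0$, the map from $\cH_m$ to the space $M_m$ of $m$-simplices of $\cG$ with a lift of their boundary is a surjective submersion. Two Lie $\infty$-groupoids are \textbf{Morita equivalent} if they are connected by a span of hypercovers \cite{Zhu09}. The next lemma is known, see \cite{RZ20} and \cite[Corollary 2.28]{CZ23}.

\begin{lemma}\label{lem:hyper}
A hypercover is a weak equivalence and induces pointwise quasi-isomorphisms of tangent complexes.
\end{lemma}

\begin{proof}
Attach the proper faces of $\Delta^m$ in order of dimension. This builds $M_m$ from $\cG_m$ by successive pullbacks along the submersions $\cH_k\to M_k$, $k<m$. Germs and tangent spaces commute with such pullbacks, and they turn surjective submersions into surjections. Hence $\pt_df$ and $1^*T\cH|_p\to1^*T\cG|_{f(p)}$ are trivial Kan fibrations.
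\end{proof}

\chapter{Duals of $\VB$ $n$-groupoids}

We first place the $n$-dual equations in a cochain complex and prove that it is exact relative to horns. We then construct the $n$-dual and show that the hypotheses of the construction are necessary. The chapter closes with the properties of the $n$-dual pairing and a formula for the ranks.

Throughout, $\cV\to\cG$ is a higher vector bundle. We write $N^\bullet$ for the cochain complex dual to $N(\cV)$, and $\delta$ for its differential.

\section{The complex of a simplicial fiber}

Let $g\in\cG_m$ and $S\subseteq\Delta^m$. The spaces $\bigoplus_{u\in S_k}\cV|_{gu}$ form a simplicial vector space $\int_Sg^*\cV$, in which $\rho$ sends a vector $v$ in the summand $u$ to $v\rho$ in the summand $u\rho$. For $S=\Delta^m$ this is the simplicial fiber of \cite[\S3.2]{Ron25}.

Let $C^\bullet_g(S)$ be its complex of normalized cochains. A $k$-cochain is a family $\phi=(\phi^u)_{u\in S_k}$ with $\phi^u\in(\cV|_{gu})^*$ and $\phi^{s_it}\circ s_i=0$ for all $t\in S_{k-1}$. The differential is
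\[
(\delta\phi)^r=\sum_{i=0}^{k+1}(-1)^i\,\phi^{d_ir}\circ d_i,\qquad r\in S_{k+1}.
\]
For $L\subseteq S$, restriction to $L$ is surjective, and $C^\bullet_g(S,L)$ denotes its kernel. We write $Z^k_g$ for cocycles. The $n$-dual equations of \cite[\S3.2]{Ron25} say precisely that $\phi\in Z^n_g(\Delta^m)$.

Normalization is the splitting of an idempotent given by a universal formula in the faces and degeneracies. Therefore, as $g$ varies, we obtain complexes of vector bundles $C^\bullet(S)$ and $C^\bullet(S,L)$ over $\cG_m$. For a vertex we have $C^\bullet(\{j\})=\vx_j^*N^\bullet$. A map $\rho:[l]\to[m]$ induces the cochain map
\[
C^\bullet_g(\Delta^m)\to C^\bullet_{g\rho}(\Delta^l),\qquad(\phi\rho)^u=\phi^{\rho u}.
\]

The next lemma is a linear counterpart of the classical fact that a Kan fibration over a simplex has the homotopy type of its fibers.

\begin{lemma}\label{lem:key}
For $m\ge1$ and $j\in[m]$, the complexes $C^\bullet(\Delta^m,\Lambda^m_j)$ and $C^\bullet(\Delta^m,\{j\})$ are pointwise exact.
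\end{lemma}

\begin{proof}
Fix $g$, and let $L$ be $\Lambda^m_j$ or $\{j\}$. It suffices to show that the unnormalized chain complex $Q$ of the quotient $\int_{\Delta^m}g^*\cV\big/\int_Lg^*\cV$ is exact. This complex is the direct sum of the spaces $\cV|_{gu}$ with $u\notin L$.

Write each simplex of $\Delta^m$ as a word
\[
u=A\,j^{\,a+1}B,\qquad a\ge-1,
\]
where the letters of $A$ are smaller than $j$ and those of $B$ are larger. Whether $u$ lies in $L$ depends only on $(A,B)$. Indeed, $u\notin\{j\}$ means that $AB$ is nonempty, and $u\notin\Lambda^m_j$ means that $AB$ contains every letter other than $j$. In both cases $AB$ is nonempty.

Filter $Q$ by the length $|AB|$. This filtration is finite in each degree, and faces that delete a letter of $AB$ lower it. So the associated graded complex is, up to shifts and signs, a direct sum over pairs $(A,B)$ of complexes
\[
\cdots\to X_1\to X_0\to X_{-1}\to0,\qquad X_a=\cV|_{g(Aj^{a+1}B)},
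\]
with differential $\sum_{i=0}^a(-1)^id_{p+i}$, where $p=|A|$. It remains to show that each of these is exact.

The operators $d_{p+i}$ and $s_{p+i}$ make $X$ an augmented simplicial vector space. By the normalization theorem, every homology class is represented by some $x\in X_a$ with $d_{p+i}x=0$ for $0\le i\le a$. For $a=-1$ this is no condition. Consider the simplex $h=g(Aj^{a+2}B)$ of $\cG$. Assign $x$ to its face number $p$, and zero to its faces number $p+1,\dots,p+a+1$. These lifts agree on intersections. They are defined on $a+2$ of the $|AB|+a+2$ faces of $h$, which is a nonempty proper set of faces. By (F1) and (F2) they extend to an element $y\in\cV|_h=X_{a+1}$. The differential of $y$ is $x$.
\end{proof}

\begin{corollary}\label{cor:split}
\begin{enumerate}[label=(\roman*)]
\item There is an isomorphism of complexes of vector bundles
\[
C^\bullet(\Delta^m)\cong\vx_0^*N^\bullet\oplus C^\bullet(\Delta^m,\{0\}),
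\]
and the cocycles of the second summand form subbundles.
\item For $m\ge1$, the restriction $C^\bullet(\Delta^m)\to C^\bullet(\Lambda^m_j)$ has a right inverse as a map of complexes of vector bundles. If $m>n$, the restriction is injective on $n$-cocycles.
\end{enumerate}
\end{corollary}

\begin{proof}
All but the last statement follow from Lemma \ref{lem:key} and (F3). The kernel on $n$-cocycles is $Z^n_g(\Delta^m,\Lambda^m_j)=\delta C^{n-1}_g(\Delta^m,\Lambda^m_j)$. It vanishes for $m>n$, because the horn contains all simplices of dimension at most $m-2$.
\end{proof}

The link with pairings is the following computation from \cite[\S3.2]{Ron25}.

\begin{lemma}\label{lem:adj}
Let $f:\cX\to\cG$ be a simplicial map and $\cW\to\cX$ a simplicial vector bundle. Then $n$-shifted pairings $\alpha:\cW\otimes f^*\cV\to B^n\R$ correspond bijectively to families of bundle maps $\hat\alpha:\cW_m\to C^n(\Delta^m)$ over $f_m$ such that $\delta\hat\alpha(w)=0$ and $\hat\alpha(w\rho)=\hat\alpha(w)\rho$. The correspondence is
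\[
\hat\alpha(w)^u=\alpha(wu,\cdot),\qquad\alpha(w,v)=\hat\alpha(w)^{E_n}(v).
\]
\end{lemma}

\begin{proof}
Any family compatible with all $\rho$ satisfies $\hat\alpha(w)^u=\hat\alpha(wu)^{E_n}$, so the two formulas are mutually inverse. Moreover $\hat\alpha(w)^{s_it}(s_iv)=\alpha(s_i(wt),s_iv)$ and $(\delta\hat\alpha(w))^r(v)=(\delta\alpha)(wr,v)$. Hence the conditions on the two sides match.
\end{proof}

\section{General construction of $\VB$ $n$-duals}

Let $\cK$ be the sheaf of smooth sections of $N^n$ killed by $\delta$. In this section we assume that $\cK$ is locally free of finite rank. It is then the sheaf of sections of a vector bundle $K\to\cG_0$, and its inclusion comes from a bundle map $\kappa:K\to N^n$. This map need not be injective on fibers.

We call a smooth map $h:U\to\cG_0$ \textbf{admissible} if the sequence
\[
0\to h^*K\xrightarrow{\ \kappa\ }h^*N^n\xrightarrow{\ \delta\ }h^*N^{n+1}
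\]
is exact on sheaves of smooth sections. If $\partial_{n+1}$ has locally constant rank, then $\cK$ is automatically locally free, $K$ is the subbundle $\ker\delta$, and every smooth map is admissible.

\begin{lemma}\label{lem:subm}
Every submersion is admissible.
\end{lemma}

\begin{proof}
The statement is local, so let $h:B\times Y\to B$ be a projection, where $B\subseteq\cG_0$ and $Y$ are open balls. The map $\kappa:\Gamma(B,K)\to\cK(B)$ is a continuous linear bijection onto a closed subspace of the Fr\'echet space $\Gamma(B,N^n)$. By the open mapping theorem its inverse is continuous.

A smooth section of $h^*N^n$ is the same as a smooth map $Y\to\Gamma(B,N^n)$, by the exponential law \cite{KM97}. It is killed by $\delta$ exactly when this map takes values in $\cK(B)$. Composing with $\kappa^{-1}$ then gives the unique smooth section of $h^*K$ that maps to it.
\end{proof}

\begin{proposition}\label{prop:construction}
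If $\cK$ is locally free of finite rank, then $\cV$ has an $n$-strict $n$-dual $\cD$, which is stable under every $f:\cX\to\cG$ such that $f_0$ is a submersion. If $\partial_{n+1}$ has locally constant rank, then $\cD$ is stable under every $f$, and $\cD_m|_g=Z^n_g(\Delta^m)$.
\end{proposition}

\begin{proof}
\textit{The bundles.} Fix splittings as in Corollary \ref{cor:split}(i) and put
\[
\cD_m=\vx_0^*K\oplus Z^n(\Delta^m,\{0\}),\qquad\iota=\kappa\oplus\mathrm{incl}:\cD_m\to C^n(\Delta^m).
\]
In the constant rank case, $\iota$ identifies $\cD_m|_g$ with $Z^n_g(\Delta^m)$. In general, the splitting and the use of local frames give the following property.
\begin{quote}
$(*)$ Let $h:U\to\cG_m$ be a smooth map such that $\vx_0h$ is admissible, and let $W\to U$ be a vector bundle. Every bundle map $W\to C^n(\Delta^m)$ over $h$ with values in cocycles equals $\iota\psi$ for a unique bundle map $\psi:W\to\cD_m$ over $h$.
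\end{quote}

\textit{The simplicial structure.} Let $\rho:[l]\to[m]$. The structure map $h:\cG_m\to\cG_l$ of $\rho$ satisfies $\vx_0h=\vx_{\rho(0)}$. This is a submersion, so it is admissible. By $(*)$, the map $e\mapsto\iota(e)\rho$ lifts uniquely to a bundle map $\cD_m\to\cD_l$ over $h$. Uniqueness shows that these lifts are functorial in $\rho$. Thus $\cD$ is a simplicial vector bundle. By Lemma \ref{lem:adj}, $\iota$ defines a pairing $\langle e,v\rangle=\iota(e)^{E_n}(v)$.

\textit{The Kan conditions.} We argue by induction on $m\ge1$. Suppose that $\cD$ has the horn filling property of (F1) in dimensions less than $m$. The spaces $\cD_g(\Lambda^m_j)$ are the fiberwise kernels of the bundle map on $\bigoplus_{i\ne j}d_i^*\cD_{m-1}$ that compares common faces. By (F2), their dimension is $\dim\cD_0|_{\vx_jg}$ plus a sum of dimensions of kernels of lower horn projections. By induction this is locally constant, so they form a vector bundle $H\to\cG_m$.

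The smooth sections of $H$ are the families of smooth sections of $d_i^*\cD_{m-1}$, $i\ne j$, that agree on common faces. Apply $(*)$ to the face maps of $\cG$ and to their composites. It identifies these families with compatible families of smooth cocycles on the faces of the horn, that is, with the smooth sections of $C^n(\Lambda^m_j)$ killed by $\delta$. Likewise, the sections of $\cD_m$ are the smooth sections of $C^n(\Delta^m)$ killed by $\delta$. Under these identifications, the horn projection $\cD_m\to H$ is the restriction of cochains.

By Corollary \ref{cor:split}(ii), this bundle map is surjective on sections, and bijective on sections if $m>n$. Hence it is fiberwise surjective, and an isomorphism if $m>n$. This completes the induction, and $\cD$ is an $n$-strict higher vector bundle by (F1).

\textit{The universal property.} Let $f:\cX\to\cG$ be as in the statement, and let $\alpha:\cW\otimes f^*\cV\to B^n\R$ be a pairing. All the maps $\vx_jf_m=f_0\vx_j$ are admissible. By $(*)$, the maps $\hat\alpha$ of Lemma \ref{lem:adj} lift uniquely to $\alpha^r:\cW_m\to\cD_m$. The maps $w\mapsto\alpha^r(w\rho)$ and $w\mapsto\alpha^r(w)\rho$ have the same composite with $\iota$, so they agree by the uniqueness in $(*)$. Thus $\alpha^r$ is simplicial. By Lemma \ref{lem:adj}, it is the only simplicial bundle map with $\alpha=\langle\alpha^r\cdot,\cdot\rangle$. The case $f=\mathrm{id}$ shows that $\cD$ is an $n$-dual of $\cV$.
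\end{proof}

\section{Existence criteria}

\begin{theorem}\label{thm:criteria}
Let $\cV\to\cG$ be a higher vector bundle and let $n\ge0$.
\begin{enumerate}[label=(\alph*)]
\item The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\partial_{n+1}$ has locally constant rank;
\item for every $m$, the spaces $Z^n_g(\Delta^m)$ form a vector bundle over $\cG_m$;
\item $\cV$ has an $n$-dual that is stable under all maps.
\end{enumerate}
\item The following are equivalent:
\begin{enumerate}[label=(\roman*)]
\item $\cK$ is locally free of finite rank;
\item $\cV$ has an $n$-dual that is stable under all $f$ with $f_0$ a submersion;
\item $1^*\cV\to\cG_0$ has an $n$-dual.
\end{enumerate}
\end{enumerate}
In both cases $\cV^{n*}$ is $n$-strict.
\end{theorem}

\begin{proof}
We start with (b). Proposition \ref{prop:construction} gives (i)$\Rightarrow$(ii) and strictness. Pulling back by $1:\cG_0\to\cG$ gives (ii)$\Rightarrow$(iii).

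Suppose that $\cD$ is an $n$-dual of $1^*\cV$. Test the universal property on the constant simplicial bundle $\cW=\R\times\cG_0$. Maps $\cW\to\cD$ are sections of $\cD_0$, and pairings of $\cW$ with $1^*\cV$ are global sections of $\cK$. So the bundle map $\cD_0\to N^n$, $e\mapsto\langle1e,\cdot\rangle$, induces a bijection $\Gamma(\cD_0)\to\cK(\cG_0)$. Bump functions show that it is bijective on stalks. This proves (i).

In (a), condition (i) implies the other two by Proposition \ref{prop:construction}, and (ii) for $m=0$ is (i). Assume (iii), and pull back to a point $p\in\cG_0$. The same test gives $\cV^{n*}_0|_p\cong\ker(\delta:N^n|_p\to N^{n+1}|_p)$. The dimension of this kernel is therefore locally constant.
\end{proof}

\begin{corollary}\label{cor:main}
If $H_{n+1}(N(\cV)|_p)=0$ for all $p$, then $\cV$ has an $n$-strict $n$-dual that is stable under all maps. In particular, the $n$-dual of a $\VB$ $n$-groupoid exists and is a $\VB$ $n$-groupoid.
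\end{corollary}

\begin{proof}
We have $\rk\partial_{n+1}+\rk\partial_{n+2}=\rk N(\cV)_{n+1}$. Both summands are lower semicontinuous, so both are locally constant.
\end{proof}

By uniqueness, for $n=1$ and $n=2$ we recover the duals of Pradines and Ronchi.

The two examples below use the following bundles. Let $a$ be a smooth function on $\cG_0$ with $ad_0=ad_1$, and let $a(g)$ be its value at any vertex of $g$. Let $\cV^a|_g$, for $g\in\cG_m$, be level $m$ of the simplicial vector space with normalized complex
\[
\R\xrightarrow{\ a(g)\ }\R\qquad\text{in degrees $n+1$ and $n$.}
\]
Over each simplex of $\cG$ this is a constant family of simplicial vector spaces, which are Kan complexes. So $\cV^a$ is a higher vector bundle.

Here $C^{n-1}=0$. By Lemma \ref{lem:key}, restriction to a vertex is an isomorphism $Z^n_g(\Delta^m)\cong\ker a(g)$. It does not depend on the vertex, since its inverse gives the cocycles whose components $\phi^u$ are independent of $u$. By Lemma \ref{lem:adj}, the pairings $\cW\otimes\cV^a\to B^n\R$ are therefore the smooth fiberwise linear functions
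\begin{equation}\label{eq:phi}
\phi:\cW_0\to\R\qquad\text{with}\qquad a\phi=0,\quad\phi d_0=\phi d_1 .
\end{equation}

\begin{example}
Let $\cG$ be the manifold $\R$ and let $a(x)=x$. Continuity forces $\phi=0$ in \eqref{eq:phi}, so the $n$-dual exists and is zero. However, the $n$-dual equations have a line of solutions at $x=0$. Thus condition (b) of Theorem \ref{thm:criteria} is strictly weaker than (a). The example also shows that the identification of an existing $n$-dual with the fiberwise solution spaces, stated in \cite[\S3.2]{Ron25}, requires the constant rank hypothesis.
\end{example}

\begin{example}\label{ex:dynamics}
We show that existence alone is not a property of $N(\cV)$. Let $Q\subset\R^2$ be the closed quadrant $x,y\ge0$, and let $U$ be its complement. Put $a(x,y)=e^{-1/(xy)}$ in the interior of $Q$ and $a=0$ elsewhere. This function is smooth. The sheaf $\cK$ is zero on the interior of $Q$ and free of rank one on $U$, so it is not locally free. By Theorem \ref{thm:criteria}(b), over the manifold $\R^2$ the bundle $\cV^a$ has no $n$-dual.

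Now let $p=(-1,0)$ and $h(x,y)=(x/2,2y)$. Since $U$ is connected, there are diffeomorphisms $\gamma_1,\gamma_2,\dots$ with compact support in $U$ such that the points $\gamma_k(p)$ are dense in $U$. Together with $h$ they generate a countable group $\Gamma$ that preserves $a$. Let $\cG$ be the action groupoid of the discrete group $\Gamma$ on $\R^2$. The bundle $\cV^a\to\cG$ has the same normalized complex as before. We claim that its $n$-dual exists and is zero.

Let $\cW\to\cG$ be a higher vector bundle and let $\phi$ satisfy \eqref{eq:phi}. Then $\phi$ vanishes on $Q$, so it vanishes to infinite order at the origin. The two face maps $\cW_1\to\cW_0$ are fiberwise surjective, so the zero set of $z\mapsto\phi_z$ is $\Gamma$-invariant. Choose a smooth right inverse of one face map over the arrows $z\mapsto hz$, and compose it with the other. This gives linear maps $R_z:\cW_0|_z\to\cW_0|_{hz}$, smooth in $z$, with $\phi_z=\phi_{hz}R_z$.

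Fix a metric on $\cW_0$, and let $C$ bound $\|R_z\|$ on the segment $[-1,0]\times\{0\}$. Then
\[
|\phi_p|\le C^k\,|\phi_{(-2^{-k},0)}|\qquad\text{for all }k.
\]
The right side tends to zero, because $\phi$ is flat at the origin. So $\phi$ vanishes on the orbit of $p$, which is dense in $U$. Hence $\phi=0$, and the zero bundle represents all pairings with $\cV^a$.
\end{example}

\section{The $n$-dual pairing}

\begin{theorem}\label{thm:pairing}
Let $\cV\to\cG$ be a pointwise $n$-type.
\begin{enumerate}[label=(\roman*)]
\item The $n$-dual pairing is homologically nondegenerate.
\item A pairing $\alpha:\cW\otimes\cV\to B^n\R$ with a higher vector bundle $\cW$ is homologically nondegenerate if and only if $\alpha^r:\cW\to\cV^{n*}$ is a weak equivalence.
\item The natural map $\cV\to(\cV^{n*})^{n*}$ is a weak equivalence. The transpose of a weak equivalence of pointwise $n$-types over the identity of $\cG$ is a weak equivalence.
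\end{enumerate}
\end{theorem}

\begin{proof}
By Corollary \ref{cor:main}, $1^*\cV^{n*}|_p$ is the $n$-dual of $1^*\cV|_p$. So (i) is Proposition \ref{prop:point}. Naturality of $EZ$ gives $\lambda_\alpha=\lambda_{\langle\cdot,\cdot\rangle}\circ(N(\alpha^r)\otimes\mathrm{id})$. By (i), $\alpha$ is nondegenerate exactly when $N(\alpha^r)$ is a pointwise quasi-isomorphism, and Theorem \ref{thm:we} gives (ii).

Since $\cV^{n*}$ is $n$-strict, it is a pointwise $n$-type. The first claim of (iii) is then (ii) for the $n$-dual pairing with its factors exchanged. For a weak equivalence $F:\cV\to\cV'$, the second claim is (ii) for the pairing $\langle\cdot,F\cdot\rangle$ of $(\cV')^{n*}$ with $\cV$.
\end{proof}

Thus $n$-duality is an anti-equivalence of the category of $\VB$ $n$-groupoids over $\cG$ with its weak equivalences inverted. The next formula shows that for $n\ge2$ it is not reflexive up to isomorphism.

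\begin{proposition}
Suppose that $\partial_{n+1}$ has locally constant rank. Put $r_i=\rk N(\cV)_i$, with $r_i=0$ for $i<0$. Then $\rk N(\cV^{n*})_0=r_n-\rk\partial_{n+1}$, and
\[
\rk N(\cV^{n*})_k=\binom nk\sum_{i=1}^k\binom{k-1}{i-1}r_{n-i}\qquad(k\ge1).
\]
\end{proposition}

\begin{proof}
Degree zero is clear. For $k\ge1$ we have $N(\cV^{n*})_k|_p=Z^n_{1p}(\Delta^k,\Lambda^k_k)$. The complex $C^\bullet_{1p}(\Delta^k,\Lambda^k_k)$ is dual to $N(A\otimes B)$, where $A=1^*\cV|_p$ and $B=\R[\Delta^k]/\R[\Lambda^k_k]$. Here $N(B)$ is $\R$ in degrees $k$ and $k-1$, and zero otherwise.

By the Dold--Kan decomposition, $N(A\otimes B)_l$ has one summand $N(A)_a\otimes N(B)_b$ for each pair of subsets, of sizes $a$ and $b$, that cover $\{1,\dots,l\}$. There are $\binom lb\binom b{l-a}$ such pairs. Let $z_l=\dim Z^l_{1p}(\Delta^k,\Lambda^k_k)$. Lemma \ref{lem:key} gives $z_0=0$ and
\[
z_l+z_{l+1}=\sum_ar_a\left[\binom lk\binom k{l-a}+\binom l{k-1}\binom{k-1}{l-a}\right].
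\]
By Pascal's rule, the solution is $z_l=\binom lk\sum_ar_a\binom{k-1}{l-a-1}$. Take $l=n$.
\end{proof}

For a $\VB$ $2$-groupoid the ranks are $(r_2,\,2r_1,\,r_1+r_0)$, as computed in \cite[\S2.3]{Ron25}. For a $\VB$ $3$-groupoid they are $(r_3,\,3r_2,\,3r_2+3r_1,\,r_2+2r_1+r_0)$.

\chapter{$n$-cotangents and shifted symplectic structures}

In this chapter we attach a shifted $2$-form to every pairing with $T\cG$. The universal pairing gives the canonical form of the $n$-cotangent, and its universal property gives the equivalences between different models.

We recall the definitions of \cite{Get14,CZ23}, in the form used in \cite{Ron25}. On $\Omega^\bullet(\cX_p)$ put $D=\delta+(-1)^pd$, where $\delta=\sum_i(-1)^id_i^*$. A form is \textbf{normalized} if all degeneracies pull it back to zero. An \textbf{$n$-shifted presymplectic form} is a sum $\omega=\omega_2+\dots+\omega_{n+2}$ of normalized forms $\omega_i\in\Omega^i(\cX_{n+2-i})$ with $D\omega=0$. It is \textbf{symplectic} if $\omega_2$ is homologically nondegenerate as a pairing of $T\cX$ with itself.

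A weak equivalence $F:(\cX,\omega)\to(\cX',\omega')$ is a \textbf{symplectic Morita equivalence} if $\omega-F^*\omega'=D\beta$, where $\beta$ is a sum of normalized forms $\beta_i\in\Omega^i(\cX_{n+1-i})$ with $i\ge2$. It is \textbf{strict} if $\omega=F^*\omega'$.

\section{The canonical shifted symplectic form}

Let $q:\cE\to\cG$ be a higher vector bundle and $\alpha:\cE\otimes T\cG\to B^n\R$ a pairing. Define $\Theta_\alpha\in\Omega^1(\cE_n)$ and $\omega_\alpha\in\Omega^2(\cE_n)$ by
\[
\Theta_\alpha|_e(X)=\alpha(e,Tq\,X),\qquad\omega_\alpha=-d\Theta_\alpha .
\]

\begin{proposition}\label{prop:form}
The form $\omega_\alpha$ is $n$-shifted presymplectic. It is symplectic if and only if $\alpha$ is homologically nondegenerate.
\end{proposition}

\begin{proof}
Since $q$ is simplicial,
\begin{equation}\label{eq:theta}
(s_i^*\Theta_\alpha)|_e(X)=\alpha(s_ie,s_iTq\,X),\qquad(\delta\Theta_\alpha)|_e(X)=(\delta\alpha)(e,Tq\,X).
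\end{equation}
Both vanish, so $\omega_\alpha$ is normalized and $D\omega_\alpha=0$.

For nondegeneracy we adapt the argument of \cite[\S4.1]{Ron25}. Let $e\in\cE_0|_p$. The vertical lift $\xi\mapsto\xi^\uparrow$ and $Tq$ give an exact sequence of simplicial vector spaces
\[
0\to1^*\cE|_p\to1^*T\cE|_e\to1^*T\cG|_p\to0 .
\]
In linear coordinates $\Theta_\alpha=\alpha_{ai}(x)e^adx^i$, so $\omega_\alpha(\xi^\uparrow,X)=-\alpha(\xi,Tq\,X)$. By naturality of $EZ$, the IM-pairings give a map of exact sequences of complexes
\[
\begin{array}{ccccccccc}
0&\to&N(\cE)|_p&\to&\cT\cE|_e&\to&\cT\cG|_p&\to&0\\
&&\downarrow&&\downarrow&&\downarrow\\
0&\to&(\cT\cG|_p)^*[-n]&\to&(\cT\cE|_e)^*[-n]&\to&(N(\cE)|_p)^*[-n]&\to&0 .
\end{array}
\]
The middle map is induced by $\lambda_{\omega_\alpha}$. Up to signs, the outer ones are the two maps induced by $\lambda_\alpha$. If $\alpha$ is nondegenerate, the five lemma shows that $\omega_\alpha$ is nondegenerate at $e$.

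Conversely, take $e=0$. The zero section splits the sequence and pulls $\omega_\alpha$ back to zero. So the middle map is the direct sum of the outer ones. If it is a quasi-isomorphism, then so are they.
\end{proof}

\begin{theorem}\label{thm:cotangent}
If $T\cG$ is a pointwise $n$-type, then the \textbf{$n$-cotangent} $T^{n*}\cG=(T\cG)^{n*}$ exists, and $\omega_{can}=\omega_{\langle\cdot,\cdot\rangle}$ is an $n$-shifted symplectic form on it. If $\cG$ is a Lie $n$-groupoid, so is $T^{n*}\cG$.
\end{theorem}

\begin{proof}
Combine Corollary \ref{cor:main}, Theorem \ref{thm:pairing}(i) and Proposition \ref{prop:form}.
\end{proof}

\begin{corollary}\label{cor:strict}
If $\alpha:\cE\otimes T\cG\to B^n\R$ is homologically nondegenerate, then $T\cG$ is a pointwise $n$-type and $\alpha^r:(\cE,\omega_\alpha)\to(T^{n*}\cG,\omega_{can})$ is a strict symplectic Morita equivalence.
\end{corollary}

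\begin{proof}
For $i>n$ we have $H_i(\cT\cG|_p)\cong H_{n-i}(N(\cE)|_p)^*=0$. The map $\alpha^r$ is a weak equivalence by Theorem \ref{thm:pairing}(ii). It covers the identity, so it pulls $\Theta_{\langle\cdot,\cdot\rangle}$ back to $\Theta_\alpha$.
\end{proof}

\section{Linear shifted symplectic forms}

A form on $\cE$ is \textbf{linear} if fiberwise multiplication by any $t\in\R$ multiplies it by $t$. Classically, a vector bundle with a linear symplectic form is a cotangent bundle, as one sees by contracting with the Euler vector field; see \cite{BC12} for linear forms in general. The same device works here.

\begin{theorem}\label{thm:darboux}
Let $\omega$ be a linear $n$-shifted symplectic form on a higher vector bundle $\cE\to\cG$. Then $T\cG$ is a pointwise $n$-type, and there is a canonical symplectic Morita equivalence $(\cE,\omega)\to(T^{n*}\cG,\omega_{can})$ over the identity of $\cG$. It is strict if $\omega=\omega_2$.
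\end{theorem}

\begin{proof}
The Euler vector fields $\mathsf E$ of the bundles $\cE_p$ are related by all structure maps. So contraction with $\mathsf E$ commutes with $\delta$ and preserves normalized forms. Put $I=(-1)^pi_{\mathsf E}$ on $\Omega^\bullet(\cE_p)$. Cartan's formula gives $DI+ID=L_{\mathsf E}$. As $\omega$ is linear and closed, $\omega=DI\omega$.

Let $\Theta=-i_{\mathsf E}\omega_2$ and $\beta=I(\omega-\omega_2)$. Both are normalized, and the components of $\beta$ have form degree at least $2$. Since $\delta\omega_2=0$, we have $\delta\Theta=0$. Therefore
\begin{equation}\label{eq:gauge}
\omega=-d\Theta+D\beta .
\end{equation}

In linear coordinates, a linear $2$-form is a combination of the forms $de^a\wedge dx^i$ and $e^adx^i\wedge dx^j$, with coefficients depending only on $x$. Hence $\Theta=\alpha_{ai}(x)e^adx^i$, that is, $\Theta=\Theta_\alpha$ for a unique bilinear form $\alpha$ on $\cE_n\otimes T\cG_n$. By \eqref{eq:theta} and the surjectivity of $Tq$, this $\alpha$ is normalized and multiplicative.

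The part of \eqref{eq:gauge} of form degree $2$ reads $\omega_2=\omega_\alpha+\delta\beta_2$. The IM-pairing of $\delta\beta_2$ is $\beta_2\circ EZ\circ\partial$, which vanishes on cycles. So $\omega_\alpha$ is symplectic, and $\alpha$ is nondegenerate by Proposition \ref{prop:form}. Now Corollary \ref{cor:strict} and \eqref{eq:gauge} show that $\alpha^r$ is the required equivalence. If $\omega=\omega_2$, then $\beta=0$.
\end{proof}

\section{Equivalence of models}

\begin{theorem}\label{thm:morita}
Let $f:\cH\to\cG$ be a hypercover, and let $T\cG$ be a pointwise $n$-type. Then so is $T\cH$, and there are canonical strict symplectic Morita equivalences
\[
T^{n*}\cH\longleftarrow f^*T^{n*}\cG\longrightarrow T^{n*}\cG .
\]
\end{theorem}

\begin{proof}
Pair $f^*T^{n*}\cG$ with $T\cH$ by $\alpha(e,X)=\langle e,Tf\,X\rangle$. This is nondegenerate by Lemma \ref{lem:hyper} and Theorem \ref{thm:pairing}(i), so Corollary \ref{cor:strict} gives the left map. The right map is the projection. It pulls $\Theta_{\langle\cdot,\cdot\rangle}$ back to $\Theta_\alpha$, and it is a weak equivalence by Theorem \ref{thm:we}.
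\end{proof}

We turn to the bar construction. It is a fiberwise version of the classical $\overline W$ construction \cite{May67}, which we present as a quotient. For a higher vector bundle $\cE\to\cG$ and $g\in\cG_m$, put
\[
P\cE|_g=\bigoplus_{i=0}^m\cE|_{g|[i,m]},
\]
where $g|[i,m]$ is the face spanned by the vertices $i,\dots,m$. For $\rho:[l]\to[m]$ let $(x\rho)_i=x_{\rho(i)}\rho_i$, where $\rho_i:[i,l]\to[\rho(i),m]$ is the restriction of $\rho$. This makes $P\cE$ a simplicial vector bundle, with
\[
d_0x=(x_1,\dots,x_m),\qquad(d_kx)_0=d_kx_0\quad(k\ge1),\qquad(s_kx)_0=s_kx_0 .
\]
The map $e\mapsto(e|[i,m])_i$ embeds $\cE$ in $P\cE$. The \textbf{bar construction} is the quotient $\overline\cE=P\cE/\cE$.

The differences $e_i=x_i-d_0x_{i-1}$, $1\le i\le m$, are coordinates on $\overline\cE_m$. At level $2$, the three faces of $(e_1,e_2)$ are $e_2$, $d_0e_1+e_2$ and $d_1e_1$. For $\cE=T^{1*}\cG$ this is the Artin--Mazur bar used in \cite{MT11} and \cite[\S4.2]{Ron25}.

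\begin{lemma}\label{lem:bar}
Both $P\cE$ and $\overline\cE$ are higher vector bundles, and $N(P\cE)$ is pointwise exact.
\end{lemma}

\begin{proof}
Let $y^0,\dots,y^m$ be a lift to $P\cE$ of the boundary of $g\in\cG_m$, with $m\ge1$. Put $(x_1,\dots,x_m)=y^0$. The components $(y^k)_0$ with $k\ge1$ form a lift of $g|_{\Lambda^m_0}$ to $\cE$. Let $x_0$ be a filler. Then $d_0x=y^0$. For $k\ge1$, the simplices $d_kx$ and $y^k$ have the same component $0$ and, if $m\ge2$, the same face $d_0$. So they are equal. Thus $P\cE\to\cG$ is a trivial Kan fibration of simplicial sets, which proves the claims about $P\cE$.

The map $P\cE\to\overline\cE$ is a Kan fibration. Indeed, given a simplex of $\overline\cE$ and a lift of one of its horns, lift the simplex arbitrarily and correct it by filling a horn in $\cE$. By (F2), every horn in $\overline\cE$ over $g$ therefore lifts to $P\cE$. There it can be filled over $g$, and the filler projects to $\overline\cE$.
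\end{proof}

\begin{theorem}\label{thm:bar}
Let $T\cG$ be a pointwise $n$-type and put $\cE=T^{n*}\cG$. Let $\pi:\overline\cE_{n+1}\to\cE_n$ be the coordinate $e_1$. Then $\pi^*\omega_{can}$ is an $(n+1)$-shifted symplectic form on $\overline\cE$, and there is a canonical strict symplectic Morita equivalence
\[
\big(\overline{T^{n*}\cG},\pi^*\omega_{can}\big)\longrightarrow\big(T^{(n+1)*}\cG,\omega_{can}\big).
\]
\end{theorem}

\begin{proof}
Write $\alpha$ for the $n$-dual pairing. Extend it to the normalized cochain $b(x,v)=\alpha(x_0,v)$ on $(P\cE)_n\otimes T\cG_n$. Since $\delta\alpha=0$,
\[
(\delta b)(x,v)=\alpha(x_1,d_0v)+\sum_{k=1}^{n+1}(-1)^k\alpha(d_kx_0,d_kv)=\alpha(e_1,d_0v).
\]
So $\delta b$ descends to an $(n+1)$-shifted pairing $\overline\alpha$ of $\overline\cE$ with $T\cG$. As $\pi$ covers $d_0$, we have $\Theta_{\overline\alpha}=\pi^*\Theta_\alpha$.

Fix $p\in\cG_0$. Let $\overline x\in N(\overline\cE)_{k+1}$ and $v\in(\cT\cG)_{n-k}$ be cycles at $p$. Lift $\overline x$ to $x\in N(P\cE)_{k+1}$, so that $\partial x\in N(\cE)_k$. Since $EZ$ is a chain map,
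\[
\lambda_{\overline\alpha}(\overline x,v)=b\big(\partial\,EZ(x\otimes v)\big)=\lambda_\alpha(\partial x,v).
\]
By Lemma \ref{lem:bar}, the connecting map $[\overline x]\mapsto[\partial x]$ is an isomorphism from $H_{k+1}(N(\overline\cE)|_p)$ to $H_k(N(\cE)|_p)$ for every $k\in\mathbb Z$. Hence $\overline\alpha$ is homologically nondegenerate. Proposition \ref{prop:form} and Corollary \ref{cor:strict} complete the proof.
\end{proof}

\end{document}
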